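\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}
\allowdisplaybreaks[4]

\let\phi=\varphi
\let\kappa=\varkappa
\let\epsilon=\varepsilon
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator*{\res}{res}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\R}{\mathbb{R}}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[4D MASh equation in arbitrary coverings]{On nonlocal symmetries of the
  4D Mart\'{\i}nez Alonso--Shabat equation in arbitrary coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We classify the shadows of nonlocal symmetries of the equation
  $u_{ty}=u_zu_{xy}-u_yu_{xz}$ in all differential coverings at once, with no
  restriction on their order or form. Near a generic point, a shadow is either
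  tautological or comes from a unique Lax generator that is rational in the
  spectral parameter. In the second case it is a finite sum of explicit
  residues. The poles of the generator may depend on the solution, and such
  poles give new symmetries. We compute the full symmetry algebra of the
  Whitney product of the positive and negative coverings with any number of
  coverings that carry such a pole.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

The 4D Mart\'{\i}nez Alonso--Shabat (MASh) equation $\E$,
\begin{equation}\label{eq:mash}
  u_{ty}=u_zu_{xy}-u_yu_{xz},
\end{equation}
goes back to~\cite{MASh}. Morozov~\cite{Mor} found its Lax pair, a recursion
operator, and coverings in which the spectral parameter is replaced by a
function of $z,t$ or by the pseudopotential itself. A commuting hierarchy of
nonlocal symmetries was obtained in~\cite{MS}. Krasil'shchik and
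Voj\v{c}\'ak~\cite{KV} expanded the Lax pair at $\lambda=0$ and
$\lambda=\infty$ and constructed four families of symmetries in the resulting
covering~$\tau^\pm$. Their main theorem, whose proof is omitted, gives the
commutators and states that these families span the symmetry algebra
of~$\tau^\pm$. Voj\v{c}\'ak~\cite{Voj} then found shadows outside this algebra
by passing to another covering.

This raises the question of what can be gained by further changes of the
covering. We answer it. There is always a tautological way to produce a shadow:
one adjoins a free solution of the linearized equation as a nonlocal
variable. Theorem~\ref{th:main} says that, near a generic point, \emph{every
  other shadow in every covering} has the form
\begin{equation}\label{eq:res}
  \phi=\sum_{\mu\in\Sigma}\res_{\lambda=\mu}
  \frac{f_\mu-a\,w_{\mu,\lambda}-(b+za)\,w_{\mu,t}}{w_{\mu,x}}\,
  \frac{d\lambda}{\lambda^2}.
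\end{equation}
Here $\Sigma$ is a finite set of poles, $a$ and $b$ are rational functions of
$\lambda$ and $t-\lambda z$, and $w_\mu$, $f_\mu$ are formal solutions of the
Lax pair at $\lambda=\mu$. Conversely, each such sum is a non-tautological
shadow.

The symmetries of~\cite{KV} have $\Sigma=\{0,\infty\}$. In general a pole need
not be a constant, or even a function of the independent variables. We
construct coverings $\tau_n$ with $n$ such moving poles and find their full
symmetry algebras (Theorem~\ref{th:alg}). Each moving pole contributes a new
ideal, a Witt algebra with coefficients in functions of two variables. The case
$n=0$ is the covering of~\cite{KV}.

Producing symmetries by contour integrals of wave functions is a standard idea
of twistor theory and the dressing method; see~\cite{BK,DM,Tak} for the
heavenly equation. Our main point is the converse statement. Its proof starts
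by linearizing the determining equation, as in the symmetry approach to
integrability~\cite{MSS}, and then studies the poles of principal symbols.

Section~\ref{sec:prel} fixes the terminology. In Section~\ref{sec:lax} we
construct coverings and shadows from the Lax pair. The classification is proved
in Section~\ref{sec:class}, and Section~\ref{sec:alg} deals with the Lie
algebras.

\section{Preliminaries}\label{sec:prel}

For the general theory of coverings we refer to~\cite{Trends}.\medskip

\textbf{Coverings, shadows, and symmetries.} We work in the domain
$u_y\neq0$. A multi-index $I$ is \emph{internal} if it does not contain both
$y$ and~$t$. The functions $x,y,z,t$ and $u_I$, with $I$ internal, are
coordinates on~$\E$. Locally, a covering $\tilde\E\to\E$ adds at most countably
many coordinates (nonlocal variables) and extends the total derivatives to
commuting fields. We denote these again by $D_x,D_y,D_z,D_t$, or by subscripts.

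Functions are smooth, and may be complex-valued. Each function and each open
set is described by finitely many coordinates. A \emph{first integral} is a
function annihilated by all total derivatives. A statement holds
\emph{generically} if every nonempty open set contains a nonempty open set on
which it holds.

A \emph{shadow} is a function $\phi$ on $\tilde\E$ with $\ell(\phi)=0$, where
\[
  \ell=D_yD_t-u_zD_xD_y+u_yD_xD_z-u_{xy}D_z+u_{xz}D_y.
\]
A \emph{nonlocal symmetry} is a vector field $S$ on $\tilde\E$ that annihilates
$x,y,z,t$ and commutes with the total derivatives. Then $S(u)$ is a shadow, and
$S$ is called \emph{invisible} if $S(u)=0$.\medskip

\textbf{Proper and tautological shadows.} For a shadow $\phi$ consider the
functions
\begin{equation}\label{eq:list}
  x,\ y,\ z,\ t,\quad u_I,\quad \phi_I\qquad(I\text{ internal}).
\end{equation}
They are the pull-backs of the coordinates on the tangent covering of~$\E$. We
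call $\phi$ \emph{tautological} on an open set $U$ if every finite subfamily
of~\eqref{eq:list} has independent differentials on a dense subset of~$U$. Such
a $\phi$ obeys no relation other than the linearized equation. We call $\phi$
\emph{proper} if it is not tautological on any nonempty open set. Equivalently,
some finite subfamily of~\eqref{eq:list} generically has dependent
differentials.

The number of internal $I$ with $|I|\le k$ grows like $k^3/3$. So $\phi$ is
proper whenever its derivatives of order $\le k$ involve $o(k^3)$ nonlocal
variables. In the Lax coverings of~\cite{KV,Mor,MS} this number is $O(k^2)$,
and all shadows there are proper.\medskip

\textbf{Fields of germs.} The following device allows us to divide by smooth
functions. Let $\mathfrak U$ be a maximal family of nonempty open subsets of
$\tilde\E$ closed under finite intersections, and put
$K=\varinjlim_{U\in\mathfrak U}C^\infty(U)$. For a function $f$, the set
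$\{f\ne0\}$ either meets all members of $\mathfrak U$, and then belongs to
$\mathfrak U$, or misses one of them. Hence $K$ is a differential field.

Every nonempty open set belongs to some $\mathfrak U$, and finitely many
identities in $K$ hold on a common member of~$\mathfrak U$. Thus a finite
system of identities which can be satisfied in $K$ whenever $U\in\mathfrak U$
can be satisfied generically on~$U$.

Let $d$ be the Cartan differential, that is, the differential at fixed
$x,y,z,t$. Let $\Lambda$ be the $K$-space whose basis consists of the
differentials of the remaining coordinates. The total derivatives act on
$\Lambda$ and commute with~$d$. We put $\omega=du$.\medskip

\textbf{Fractions of operators.} The ring $\mathcal D=K[D_x,D_y,D_z]$ is a
Noetherian domain, so it has a skew field of fractions~$\Q$. The kernel of the
map $\Lambda\to\Lambda_\Q=\Q\otimes_{\mathcal D}\Lambda$ consists of the forms
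annihilated by a nonzero element of~$\mathcal D$; see~\cite[Ch.~2]{MR}. The
order and the principal symbol extend to $\Q$ by
\[
  \ord(P^{-1}R)=\ord R-\ord P,\qquad
  \sigma(P^{-1}R)=\sigma(R)/\sigma(P)\in K(\xi_x,\xi_y,\xi_z).
\]
The usual rules remain valid. Symbols multiply, and symbols of equal order add
unless they cancel. The commutator $[P,R]$ has order at most $\ord P+\ord R-1$,
and its symbol in that order is $\{\sigma(P),\sigma(R)\}$, where
\[
  \{F,G\}=\sum_{i=x,y,z}\Bigl(\frac{\partial F}{\partial\xi_i}D_iG
  -\frac{\partial G}{\partial\xi_i}D_iF\Bigr).
\]
Differentiation of coefficients extends to a derivation $R\mapsto D_t(R)$
of~$\Q$, and $D_t$ acts on $\Lambda_\Q$ by $D_t(R\eta)=D_t(R)\eta+RD_t\eta$.

\section{The Lax pair and its coverings}\label{sec:lax}

The Lax operators
\[
  L_1=D_y-\lambda u_yD_x,\qquad L_2=D_z+\lambda D_t-\lambda u_zD_x
\]
commute by virtue of~\eqref{eq:mash}. They annihilate $\lambda$ and
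$s=t-\lambda z$. Put
\[
  M_1=L_1+\lambda u_{xy},\qquad M_2=L_2+\lambda u_{xz}.
\]
For any functions $c$ and $\phi$ one has
\begin{equation}\label{eq:M}
  [L_i,cD_x]=M_i(c)D_x,\qquad M_2(\phi_y)-M_1(\phi_z)=\lambda\ell(\phi).
\end{equation}

\textbf{Formal solutions.} A \emph{characteristic point} is either $\mu=\infty$
or a function $\mu$ such that
\begin{equation}\label{eq:mu}
  \mu_y=\mu u_y\mu_x,\qquad \mu_z=\mu(u_z\mu_x-\mu_t).
\end{equation}
Its local parameter is $\epsilon=\lambda-\mu$ for finite $\mu$, and
$\epsilon=\lambda^{-1}$ for $\mu=\infty$. Total derivatives act on series in
$\epsilon$ with $\lambda$ held fixed. For finite $\mu$, system~\eqref{eq:mu}
says that $L_i\epsilon$ vanishes at $\epsilon=0$, and then
\[
  L_i\epsilon=n_i\epsilon,\qquad n_1=u_y\mu_x,\quad n_2=u_z\mu_x-\mu_t.
\]
Let $L_i'=L_i$ for finite $\mu$ and $L_i'=\epsilon L_i$ for $\mu=\infty$; in
the latter case put $n_i=0$. With $N_i=L_i'|_{\epsilon=0}$ we have
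\begin{equation}\label{eq:graded}
  L_i'(c\,\epsilon^k)=(N_i+kn_i)(c)\,\epsilon^k+O(\epsilon^{k+1}).
\end{equation}

\begin{lemma}\label{lem:formal}
  Let $g_1,g_2$ be power series in $\epsilon$ with $L_1'g_2=L_2'g_1$. Let $v$
  be a polynomial in $\epsilon$ of degree less than $k$ with
  $L_i'v=g_i+O(\epsilon^k)$. Then, in a suitable covering over $\tilde\E$, one
  can add terms of degree $\ge k$ to $v$ so that $L_i'v=g_i$.
\end{lemma}

\begin{proof}
  Write $g_i-L_i'v=e_i\epsilon^k+\dotsb$. By~\eqref{eq:graded} and
  $[L_1',L_2']=0$, the operators $N_i+kn_i$ commute and
  $(N_1+kn_1)e_2=(N_2+kn_2)e_1$. So the system $(N_i+kn_i)v_k=e_i$ is
  compatible. For finite $\mu$ it is solved for $v_{k,y},v_{k,z}$ and defines a
  covering with nonlocal variables $D_x^iD_t^jv_k$. For $\mu=\infty$ the pairs
  $(y,z)$ and $(x,t)$ change places. Replace $v$ by $v+v_k\epsilon^k$ and
  iterate.
\end{proof}

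A \emph{wave function} at $\mu$ is a power series $w_\mu$ in $\epsilon$ with
$L_iw_\mu=0$. For finite $\mu$ we require that the constant term of $w_{\mu,x}$
vanish nowhere. At $0$ and $\infty$ we require that
\begin{equation}\label{eq:wave}
  w_0=x+\lambda u+\sum_{i\ge1}q_i\lambda^{i+1},\qquad
  w_\infty=y+\sum_{i\ge1}r_i\lambda^{-i}.
\end{equation}
Note that $w_{\infty,x}=u_y^{-1}\lambda^{-1}+\dotsb$. By
Lemma~\ref{lem:formal}, a wave function exists at any characteristic point,
on an open subset of a further covering.\medskip

\textbf{The coverings $\tau^+$, $\tau^-$, and $\tau^\circ$.} The equations
$L_iw_0=0$ and $L_iw_\infty=0$ define the coverings $\tau^+$ and $\tau^-$
of~\cite{KV}. Their nonlocal variables are $D_x^jD_t^kq_i$ and
$D_y^jD_z^kr_i$, respectively, and $\tau^\pm=\tau^+\oplus\tau^-$.

System~\eqref{eq:mu} itself defines a covering~\cite[Corollary~1]{Mor}, with
nonlocal variables $D_x^iD_t^j\mu$. Over it, Lemma~\ref{lem:formal} gives a
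solution $w_\mu=\sum_{k\ge1}v_k(\lambda-\mu)^k$ of the Lax pair. Explicitly,
with $v_0=0$,
\begin{equation}\label{eq:v}
  \begin{aligned}
    v_{k,y}&=u_y(\mu v_{k,x}-k\mu_xv_k+v_{k-1,x}),\\
    v_{k,z}&=u_z(\mu v_{k,x}-k\mu_xv_k+v_{k-1,x})
    -(\mu v_{k,t}-k\mu_tv_k+v_{k-1,t}).
  \end{aligned}
\end{equation}
We denote the covering \eqref{eq:mu}, \eqref{eq:v} by~$\tau^\circ$. Since
$w_{\mu,x}=-v_1\mu_x+O(\epsilon)$, the series $w_\mu$ is a wave function where
$v_1\mu_x\ne0$.\medskip

\textbf{Generators.} A \emph{generator} of a function $\phi$ is a field
\[
  X=\alpha D_x+\beta D_t+a\,\partial_\lambda
\]
whose coefficients are rational in $\lambda$ (with monic denominators) and
which satisfies
\begin{equation}\label{eq:gen}
  [X,L_1]=\lambda\phi_yD_x,\qquad [X,L_2]=\lambda\phi_zD_x.
\end{equation}
In components, \eqref{eq:gen} reads
\begin{gather}
  L_1a=L_2a=0,\label{eq:a}\\
  L_1\beta=0,\qquad L_2\beta=a,\label{eq:beta}\\
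  \begin{aligned}
    M_1\alpha+\lambda u_{ty}\beta+u_ya+\lambda\phi_y&=0,\\
    M_2\alpha+\lambda u_{tz}\beta+u_za+\lambda\phi_z&=0.
  \end{aligned}\label{eq:alpha}
\end{gather}
By~\eqref{eq:M}, the Jacobi identity for $X,L_1,L_2$ gives $\ell(\phi)=0$. So a
function that has a generator is a shadow.

By \emph{spectral data} we mean the following:
\begin{itemize}
\item a finite set $\Sigma\supset\{0,\infty\}$ of characteristic points whose
  values are everywhere pairwise distinct;
\item rational functions $a,b$ of $\lambda$ and $s$ whose coefficients are
  first integrals and whose poles in $\lambda$, for $s=t-\lambda z$, lie
  in~$\Sigma$;
\item for each $\mu\in\Sigma$, a wave function $w_\mu$ and a formal Laurent
  series $f_\mu$ in $\epsilon$ with $L_if_\mu=0$.
\end{itemize}

\begin{proposition}\label{prop:res}
  For any spectral data, the function~\eqref{eq:res} has a generator $X$ with
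  $X\lambda=a$ and $Xs=b$.
\end{proposition}

\begin{proof}
  Put $\beta=b+za$ and
  \[
    \chi_\mu=(f_\mu-aw_{\mu,\lambda}-\beta w_{\mu,t})/w_{\mu,x}.
  \]
  The field $Y_\mu=\chi_\mu D_x+\beta D_t+a\partial_\lambda$ takes
  $\lambda,s,w_\mu$ to $a,b,f_\mu$. Hence $[Y_\mu,L_i]$ annihilates
  $\lambda,s,w_\mu$. It is a combination of $D_x,D_t,\partial_\lambda$, so it
  vanishes.

  There is a unique rational function $\alpha$ with poles in $\Sigma$ such that
  each $\chi_\mu-\alpha$ is a power series in~$\epsilon$, and $\chi_0-\alpha$
  has no constant term. The residues of $\alpha\lambda^{-2}d\lambda$ add up to
  zero, so we may replace $\chi_\mu$ by $\chi_\mu-\alpha$
  in~\eqref{eq:res}. Then only $\mu=0$ contributes, and therefore
  \begin{equation}\label{eq:chi0}
    \chi_0-\alpha=\lambda\phi+O(\lambda^2).
  \end{equation}
  For $X=\alpha D_x+\beta D_t+a\partial_\lambda$ and every $\mu\in\Sigma$ we
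  have $[X,L_i]=M_i(\chi_\mu-\alpha)D_x$. So the coefficient of $D_x$ in
  $[X,L_i]$ is a rational function that has no finite poles and is $O(\lambda)$
  at infinity. By~\eqref{eq:chi0} it equals $\lambda\phi_y$ for $i=1$ and
  $\lambda\phi_z$ for $i=2$.
\end{proof}

\section{Shadows in arbitrary coverings}\label{sec:class}

The classification is obtained as follows:
\begin{itemize}
\item we attach to a proper shadow $\phi$ a linearization $\phi_*\in\Q$
  (Lemma~\ref{lem:tame});
\item we show that the poles of the symbol of a linearization cannot depend on
  a transcendental constant (Lemma~\ref{lem:pole}), and draw consequences for
  rational solutions of the Lax pair (Lemmas~\ref{lem:rigid}
  and~\ref{lem:plane});
\item we read the generator off the symbol of $\phi_*$
  (Theorem~\ref{th:main}).
\end{itemize}
In the lemmas, $K$ is any field of germs on any covering.\medskip

\textbf{Linearizations.} Write $\ell=D_y\circ(D_t-H)$, where
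\[
  H=D_y^{-1}(u_zD_xD_y-u_yD_xD_z+u_{xy}D_z-u_{xz}D_y)\in\Q.
\]
The forms $du_I$ with $I$ free of $t$ are independent, so $\omega\ne0$
in~$\Lambda_\Q$. Also $\ell(\omega)=0$, that is, $D_t\omega=H\omega$. For
symbols we use the variables
\[
  p=\xi_x,\qquad \lambda=\frac{\xi_y}{u_y\xi_x},\qquad
  \kappa=-\frac{\xi_z}{\xi_y},\qquad h=\sigma(H)=(u_z+\kappa u_y)p.
\]
Thus $K(\xi_x,\xi_y,\xi_z)=K(\lambda,\kappa,p)=K(\lambda,p,h)$. Observe that
\begin{equation}\label{eq:indep}
  \text{the functions $\xi^I|_{\xi_t=h}$, $I$ internal, are linearly
    independent over $K$.}
\end{equation}
Indeed, a relation would be a multiple of the irreducible polynomial
$\xi_y\xi_t-u_z\xi_x\xi_y+u_y\xi_x\xi_z$, and a nonzero multiple contains a
monomial divisible by $\xi_y\xi_t$.

Let $K_0=\{f\in K\mid df\in\Q\omega\}$, and define $f_*\in\Q$ for $f\in K_0$ by
$df=f_*\omega$. Then $K_0$ is a differential subfield containing the functions
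on~$\E$, the map $f\mapsto f_*$ is a derivation, and
\begin{align}
  (D_if)_*&=D_i\circ f_*,\qquad i=x,y,z,\label{eq:star}\\
  (D_tf)_*&=D_t(f_*)+f_*\circ H.\label{eq:start}
\end{align}

\begin{lemma}\label{lem:tame}
  \textup{(a)} If $f\in K_0$, then $\sigma(f_*)$ has coefficients in $K_0$.

  \textup{(b)} A shadow $\phi$ lies in $K_0$ if and only if the forms
  $du_I,d\phi_I$, $I$ internal, are linearly dependent over~$K$.
\end{lemma}

\begin{proof}
  (a) Choose $g_j\in K_0$ such that the $dg_j$ form a basis of the $K$-span
  $W\subset\Lambda$ of~$dK_0$. For $g\in K_0$ write $dg=\sum c_j\,dg_j$. Then
  $\sum dc_j\wedge dg_j=0$, so $dc_j\in W$ by Cartan's lemma, and $c_j\in
  K_0$. Hence elements of $dK_0$ that are dependent over $K$ are dependent
  over~$K_0$. Now $f\in K_0$ means that there is a nontrivial relation
  $P\,df=R\,\omega$ in $\Lambda$ with $P,R\in\mathcal D$; here necessarily
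  $P\neq0$. This is a linear relation between the forms $df_I$ and $du_I$. So
  its coefficients can be taken in $K_0$, and $f_*=P^{-1}R$.

  (b) If $\phi\in K_0$, the relation $P\,d\phi=R\,\omega$ is the required
  dependence. Suppose $\phi\notin K_0$, and let $\eta\ne0$ be the class of
  $d\phi$ in $\Lambda_\Q/\Q\omega$. Applying $d$ to $\ell(\phi)=0$ gives
  $D_t\eta=H\eta$. So the class of $d\phi_I$ is $P_I\eta$, where $P_I\in\Q$ has
  order $|I|$ and symbol $\xi^I|_{\xi_t=h}$. By~\eqref{eq:indep} these classes
  are independent over~$K$. Hence so are the forms $du_I,d\phi_I$.
\end{proof}

\textbf{Poles of symbols.} Let $\pi\colon\Lambda_\Q\to\Q$ be a left $\Q$-linear
map, and put $f_*=\pi(df)$ for all $f\in K$. This is a derivation
satisfying~\eqref{eq:star}. Unless stated otherwise we take $\pi(\omega)=1$, so
that the notation agrees with the previous one on~$K_0$.

Let $\nu$ be an indeterminate with $D_i\nu=0$ and $\nu_*=0$, and let $\hat K$
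be the algebraic closure of $K(\nu)$. The total derivatives extend uniquely
to~$\hat K$. So does the derivation $f\mapsto f_*$, now with values in the skew
field of $\hat K[D_x,D_y,D_z]$. In each of \eqref{eq:star}
and~\eqref{eq:start}, the difference of the two sides is a derivation
of~$f$. Therefore \eqref{eq:star} holds on $\hat K$, and \eqref{eq:start} holds
on the algebraic closure of $K_0(\nu)$.

\begin{lemma}\label{lem:pole}
  For any $\pi$ and any $c\in\hat K$, the symbol $\sigma(c_*)$ has no pole
  along $\lambda=\nu$. In particular, if $g\in\hat K$ and
  $(D_y-\nu u_yD_x+g)\circ c_*=R$, then $\sigma(R)$ vanishes on $\lambda=\nu$.
\end{lemma}

\begin{proof}
  By the Leibniz rule, applied to the minimal polynomial of $c$, we have a
  finite sum $c_*=\sum c_jR_j$ with $c_j\in\hat K$ and $R_j\in\Q$. We may
  assume that the $c_j$ are linearly independent over $K$, and hence over
  $K(\xi_x,\xi_y,\xi_z)$. Then the terms of top order do not cancel, and
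  $\sigma(c_*)$ is the sum of $c_j\sigma(R_j)$ over these terms. The
  denominators have coefficients in~$K$. Since $\nu$ is transcendental over
  $K$, they do not vanish identically on $\lambda=\nu$. The last claim follows
  from $\sigma(R)=u_yp(\lambda-\nu)\sigma(c_*)$.
\end{proof}

Below, to \emph{linearize} an identity between elements of the algebraic
closure of $K(\lambda)$ means to rename $\lambda$ as $\nu$ and then apply
$f\mapsto f_*$.

\begin{lemma}\label{lem:rigid}
  Let $a,c,e\in K(\lambda)$ and $j\in\mathbb Z$.

  \textup{(a)} If $c\ne0$ and $L_1c+j\lambda u_{xy}c=0$, then $j=0$ and
  $c_x=c_y=0$.

  \textup{(b)} If $L_1a=L_1c=0$ and $M_1e+\lambda u_{ty}c+u_ya=0$, then
  $a=c=e=0$.
\end{lemma}

\begin{proof}
  (a) Linearization gives
  \[
    (D_y-\nu u_yD_x+j\nu u_{xy})\circ c_*=-j\nu cD_xD_y+\nu c_xD_y.
  \]
  Neither $\xi_x\xi_y$ nor $\xi_y$ vanishes on $\lambda=\nu$. By
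  Lemma~\ref{lem:pole}, $j=0$ and $c_x=0$. Then $c_y=0$.

  (b) By (a), $a_x=c_x=0$, so $a_*=c_*=0$ by~\eqref{eq:star}. Linearization
  gives
  \[
    (D_y-\nu u_yD_x+\nu u_{xy})\circ e_*
    =-\nu(eD_xD_y+cD_yH)+(\nu e_x-a)D_y.
  \]
  If $(e,c)\ne(0,0)$, the right-hand side has the symbol $-\nu\xi_y(ep+ch)$,
  which does not vanish on $\lambda=\nu$. So $e=c=0$, and then $a=0$.
\end{proof}

\begin{lemma}\label{lem:plane}
  If $c\in K(\lambda)$ and $L_1c=L_2c=0$, then $c$ is a rational function of
  $\lambda$ and $s$ whose coefficients are first integrals.
\end{lemma}

\begin{proof}
  By Lemma~\ref{lem:rigid}(a), $c_x=c_y=0$, and so $c_z=-\lambda c_t$. We first
  show that the series
  \[
    G(\eta)=\sum_{j\ge0}\frac{\eta^j}{j!}D_t^jc\in K(\lambda)[[\eta]]
  \]
  is rational in~$\eta$.

  Choose an integer $\lambda_0$ at which $c$ is regular. Put
  $\epsilon=\lambda-\lambda_0$ and $\nabla=D_z+\lambda_0D_t$, so that
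  $\nabla c=-\epsilon c_t$. The map
  $T=\exp(\zeta\nabla)\colon K[[\epsilon]]\to K[[\epsilon,\zeta]]$ is an
  injective ring homomorphism, and
  $Tc=G(-\epsilon\zeta)\in K[\zeta][[\epsilon]]$. If $Ac=B$ with
  $A,B\in K[\epsilon]$ and $A\ne0$, then $T(A)\,Tc=T(B)$.

  Consider the equation $A'\,Tc=B'$ for polynomials $A',B'$ in $\epsilon$ of
  degrees at most $\deg A$ and $\deg B$. It is a homogeneous linear system over
  $K(\zeta)$ in finitely many unknowns. It has a nonzero solution over
  $K((\zeta))$, hence one over $K(\zeta)$, hence one with
  $A',B'\in K[\epsilon,\zeta]$. Substituting $\zeta=-\eta/\epsilon$, we get
  $G\in K(\lambda,\eta)$.

  Now $G$ is annihilated by $D_x$, $D_y$, $D_z+\lambda\partial_\eta$, and
  $D_t-\partial_\eta$. These derivations extend the total derivatives and
  annihilate $\lambda$ and $\bar s=s+\eta$. Write $G$ as a reduced fraction in
  $\lambda,\bar s$, with one coefficient of the denominator equal to~$1$. The
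  denominator divides each of its derivatives, so these derivatives vanish, and
  so do those of the numerator. Thus all coefficients are first integrals. It
  remains to set $\eta=0$.
\end{proof}

\textbf{The classification.} We can now prove the main result.

\begin{theorem}\label{th:main}
  Let $\phi$ be a shadow in an arbitrary covering over the 4D MASh
  equation. The following conditions are equivalent:
  \begin{enumerate}
  \item[(i)] $\phi$ is proper;
  \item[(ii)] generically, $\phi$ has a generator;
  \item[(iii)] generically, $\phi$ is given by~\eqref{eq:res} for some spectral
    data defined in a further covering.
  \end{enumerate}
  The generator is unique. It is determined by the fact that $\phi_*$ has order
  at most~$1$ and its symbol of order $1$ is $-(\alpha p+\beta h)$.
\end{theorem}

\begin{proof}
  Steps 1--4 prove (i)$\Rightarrow$(ii). Take an open set on which a finite
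  subfamily of~\eqref{eq:list} is dependent, and any $\mathfrak U$ that
  contains it. Then $\phi\in K_0$ by Lemma~\ref{lem:tame}(b).\smallskip

  \emph{Step $1$: the transport equation.} Applying $f\mapsto f_*$ to
  $\ell(\phi)=0$, we get
  \begin{equation}\label{eq:lin}
    D_t(\phi_*)+[\phi_*,H]
    =D_y^{-1}(\phi_zD_xD_y-\phi_yD_xD_z+\phi_{xy}D_z-\phi_{xz}D_y).
  \end{equation}
  Let $m=\max(1,\ord\phi_*)$, and let $\Phi$ be the symbol of order $m$
  of~$\phi_*$. It is nonzero if $m>1$. Consider the derivation
  $\Gamma=\lambda(D_t+\{\,\cdot\,,h\})$ of $K(\xi_x,\xi_y,\xi_z)$. The terms of
  order $m$ in~\eqref{eq:lin} give
  \begin{equation}\label{eq:transport}
    \Gamma\Phi=
    \begin{cases}
      \lambda p(\phi_z+\kappa\phi_y),&m=1,\\
      0,&m>1.
    \end{cases}
  \end{equation}
  From $h=u_z\xi_x-u_y\xi_x\xi_z/\xi_y$ one finds, for $i=x,y,z$,
  \[
    \Gamma|_K=L_2+\kappa L_1,\qquad
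    \Gamma\xi_i=\lambda p(u_{iz}+\kappa u_{iy}),\qquad
    \Gamma h=\lambda p(u_{tz}+\kappa u_{ty}).
  \]
  By~\eqref{eq:mash} this gives $\Gamma(u_yp)=p(u_{yz}+\kappa u_{yy})$. Hence
  \begin{equation}\label{eq:Gkappa}
    \Gamma\lambda=0,\qquad
    \Gamma\kappa=-u_y^{-1}(u_{zz}+2\kappa u_{yz}+\kappa^2u_{yy}).
  \end{equation}
  Let $L_i$ act on $K(\lambda,p,h)$ with $\lambda,p,h$ held fixed. Then
  \begin{equation}\label{eq:Gamma}
    u_yp\,\Gamma=u_yp\,\hat L_2+(h-u_zp)\hat L_1,
  \end{equation}
  where
  \[
    \hat L_1=L_1+\lambda p(u_{xy}\partial_p+u_{ty}\partial_h),\qquad
    \hat L_2=L_2+\lambda p(u_{xz}\partial_p+u_{tz}\partial_h).
  \]

  \emph{Step $2$: $\Phi$ is polynomial in $\kappa$.} By homogeneity and
  Lemma~\ref{lem:tame}(a), $p^{-m}\Phi$ is a rational function of $\kappa$ over
  $K_0(\lambda)$. Suppose that it has a pole of order $r\ge1$ at $\kappa=k$,
  where $k$ is algebraic over $K_0(\lambda)$. The coefficient of
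  $(\kappa-k)^{-r-1}$ in~\eqref{eq:transport} shows that $\Gamma(\kappa-k)$
  vanishes at $\kappa=k$. By~\eqref{eq:Gkappa},
  \[
    u_y(L_2k+kL_1k)+u_{zz}+2ku_{yz}+k^2u_{yy}=0.
  \]
  Linearize this identity, using \eqref{eq:star} and~\eqref{eq:start}. The
  terms without $k_*$ form an operator of order $2$ with the symbol
  \[
    (\xi_z+k\xi_y)^2=\lambda^2u_y^2p^2(k-\kappa)^2.
  \]
  So $k_*\ne0$. The terms with $k_*$ have order $\ord k_*+1$ and the symbol
  \[
    u_y\bigl(\xi_z+\nu h-\nu u_zp+k(\xi_y-\nu u_yp)\bigr)\sigma(k_*)
    =u_y^2p(\lambda-\nu)(k-\kappa)\sigma(k_*).
  \]
  Thus $\sigma(k_*)=-\lambda^2p(k-\kappa)/(\lambda-\nu)$. This contradicts
  Lemma~\ref{lem:pole}.\smallskip

  \emph{Step $3$: $\Phi$ is linear in $p$ and $h$.} If $\Phi\ne0$, then by
  Step~2
  \[
    \Phi=\sum_{j=0}^rc_jp^{m-j}h^j,\qquad c_j\in K(\lambda),\quad c_r\ne0.
  \]
  Suppose that $m>1$ or $r\ge1$. Multiply~\eqref{eq:transport} by $u_yp$ and
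  use~\eqref{eq:Gamma}. The coefficient of $p^{m-r}h^{r+1}$ gives
  \[
    L_1c_r+(m-r)\lambda u_{xy}c_r=0.
  \]
  By Lemma~\ref{lem:rigid}(a), $r=m$ and $L_1c_m=0$. If $m>1$, the coefficient
  of $ph^m$ now gives
  \[
    M_1c_{m-1}+m\lambda u_{ty}c_m+u_yL_2c_m=0.
  \]
  Since $L_1L_2c_m=0$, Lemma~\ref{lem:rigid}(b) yields $c_m=0$, a
  contradiction. Hence $m=1$ and $r\le1$. In all cases, therefore,
  $\Phi=-(\alpha p+\beta h)$ with $\alpha,\beta\in K(\lambda)$.\smallskip

  \emph{Step $4$: the generator.} The expressions
  \[
    E_1=\hat L_1(\alpha p+\beta h)+\lambda\phi_yp,\qquad
    E_2=\hat L_2(\alpha p+\beta h)+\lambda\phi_zp
  \]
  are linear forms in $p,h$. Equation~\eqref{eq:transport} says that
  $u_ypE_2+(h-u_zp)E_1=0$. So $E_1=-au_yp$ and $E_2=a(h-u_zp)$ for some
  $a\in K(\lambda)$. The coefficients of $h$ and $p$ in these equalities are
  \eqref{eq:beta} and~\eqref{eq:alpha}.

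  It remains to check~\eqref{eq:a}. We have $L_1a=L_2L_1\beta=0$. Put
  $c=L_2a$. Then $X=\alpha D_x+\beta D_t+a\partial_\lambda$ satisfies
  $[X,L_1]=\lambda\phi_yD_x$ and
  $[X,L_2]=\lambda\phi_zD_x-c\,\partial_\lambda$. By~\eqref{eq:M}, the
  $D_x$-component of the Jacobi identity is $\lambda^2\ell(\phi)+u_yc=0$. So
  $c=0$, and $X$ is a generator.\smallskip

  \emph{Step $5$: uniqueness and \textup{(ii)$\Rightarrow$(i)}.} By
  Lemma~\ref{lem:rigid}(b), a generator of the zero function vanishes over
  every $K$, and hence everywhere by continuity. This proves uniqueness.

  Let $\phi$ have a generator over $K$, and suppose that $\phi\notin
  K_0$. Choose $\pi$ with $\pi(\omega)=0$ and $\pi(d\phi)=1$. Then $f_*=0$ for
  all functions $f$ on~$\E$. Lemma~\ref{lem:rigid}(a) gives $a_x=\beta_x=0$, so
  also $a_*=\beta_*=0$. Linearizing the first equation in~\eqref{eq:alpha}, we
  get
  \[
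    (D_y-\nu u_yD_x+\nu u_{xy})\circ\alpha_*=-\nu D_y,
  \]
  contrary to Lemma~\ref{lem:pole}. Thus $\phi\in K_0$, and (i) follows from
  Lemma~\ref{lem:tame}(b).\smallskip

  \emph{Step $6$: \textup{(ii)$\Rightarrow$(iii)}.} Let $\Sigma$ consist of
  $0$, $\infty$, and the poles of $a,\beta,\alpha$. After shrinking the open
  set, we may assume that the finite elements of $\Sigma$ are smooth functions
  with pairwise distinct values, and that the orders of the poles are constant.

  Let $\mu$ be a finite pole, and let $c$ be the first of $a,\beta,\alpha$ that
  is singular at~$\mu$. By \eqref{eq:a}--\eqref{eq:alpha}, the pole of $L_ic$
  at $\mu$ is not of higher order than that of~$c$. Hence $L_i(\lambda-\mu)$
  vanishes at $\lambda=\mu$, so $\mu$ is a characteristic point. The functions
  $a$ and $b=\beta-za$ are annihilated by $L_1$ and~$L_2$, so they have the
  required form by Lemma~\ref{lem:plane}.

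  For each $\mu\in\Sigma$ adjoin a wave function $w_\mu$, and consider the
  system
  \begin{equation}\label{eq:dot}
    L_1\dot w_\mu=\lambda\phi_yw_{\mu,x},\qquad
    L_2\dot w_\mu=\lambda\phi_zw_{\mu,x}.
  \end{equation}
  It is compatible, because the Laurent series $-Xw_\mu$ solves it. By
  Lemma~\ref{lem:formal} it has a power series solution in a further
  covering. Starting from $v=\lambda\phi$, $k=2$ at $0$, and from $v=0$, $k=1$
  at $\infty$, we get
  \begin{equation}\label{eq:norm}
    \dot w_0=\lambda\phi+O(\lambda^2),\qquad \dot w_\infty=O(\lambda^{-1}).
  \end{equation}
  Put $f_\mu=\dot w_\mu+Xw_\mu$. Then $L_if_\mu=0$, and the fraction
  $\chi_\mu$ in~\eqref{eq:res} equals $\alpha+\dot w_\mu/w_{\mu,x}$. The
  contributions of $\alpha$ add up to zero. The second summand contributes
  $\phi$ at $\mu=0$ and nothing elsewhere. This proves (iii).\smallskip

  \emph{Step $7$: \textup{(iii)$\Rightarrow$(i)}.} By
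  Proposition~\ref{prop:res} and Step~5, a finite subfamily of~\eqref{eq:list}
  is dependent on an open subset of the further covering. It is then dependent
  on the image of this subset, which is open.
\end{proof}

\begin{remark}\label{rem:new}
  Consider $\tau^\circ$ in the domain $\mu\mu_xv_1\neq0$. Take $a=b=0$,
  $f_0=f_\infty=0$, and $f_\mu=-\lambda^2F(\lambda,s)/w_\mu$, where $F$ is a
  smooth function, expanded at $\lambda=\mu$. We obtain the shadow and the
  generator
  \[
    \phi=\frac{F(\mu,t-\mu z)}{v_1^2\,\mu_x},\qquad
    X=\frac{\lambda\mu\phi}{\lambda-\mu}\,D_x.
  \]
  Since the generator is unique, its poles are invariants of the shadow. So,
  where $F\ne0$, this shadow is not a sum of shadows whose poles are constants
  or functions of $z,t$, however the covering is enlarged.
\end{remark}

\section{Algebras of nonlocal symmetries}\label{sec:alg}

\textbf{Commutators in an arbitrary covering.} Call a nonlocal symmetry $S$
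\emph{proper} if its shadow $\phi=S(u)$ is proper. Let $X_S$ be the generator
of $\phi$, and put $\hat S=S+X_S$. We have $[S,L_1]=-\lambda\phi_yD_x$ and
$[S,L_2]=-\lambda\phi_zD_x$. So~\eqref{eq:gen} says exactly that $\hat S$
commutes with $L_1$ and~$L_2$.

\begin{theorem}\label{th:hom}
  In any covering, the proper symmetries form a Lie subalgebra, and generically
  $\widehat{[S,T]}=[\hat S,\hat T]$.
\end{theorem}

\begin{proof}
  Equations~\eqref{eq:gen} are linear in $(\phi,X)$, so proper symmetries form
  a vector space by Theorem~\ref{th:main}. Next, $[\hat S,\hat T]=[S,T]+X$,
  where
  \[
    X=S(X_T)-T(X_S)+[X_S,X_T]
  \]
  and $S,T$ act on the coefficients. The field $X$ is a combination of
  $D_x,D_t,\partial_\lambda$ with rational coefficients. As $[\hat S,\hat T]$
  commutes with $L_1$ and $L_2$, it follows that $X$ is a generator of
  $[S,T](u)$. By Theorem~\ref{th:main}, $[S,T]$ is proper and $X=X_{[S,T]}$.
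\end{proof}

Invisible symmetries cannot be classified in this generality, because the
product of $\E$ with an unrelated system is a covering over~$\E$. For the
coverings below we determine the whole algebra.\medskip

\textbf{The coverings $\tau_n$.} Let $\tau_n$, $n\ge0$, be the Whitney product
of $\tau^\pm$ and $n$ copies of $\tau^\circ$, with variables $\mu_j,v_{j,k}$.
We consider it on the convex domain
\[
  u_y>0,\qquad 0<\mu_1<\dots<\mu_n,\qquad \mu_{j,x}>0,\qquad v_{j,1}>0.
\]
Put $\Sigma=\{0,\infty,\mu_1,\dots,\mu_n\}$. From now on, functions and
symmetries are real and defined on the whole domain. The \emph{order} of a
coordinate other than $x,y,z,t$ is the number of differentiations in it.

\begin{lemma}\label{lem:basis}
  For every field of germs on $\tau_n$ one has $K_0=K$. If $g$ is a coordinate
  of order $k$, then $\ord g_*=k$, and $\sigma(g_*)$ is a form of degree $k$ in
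  $p,h$. Its coefficients are rational in $\lambda$, have poles only in
  $\Sigma$, and are defined on the whole domain. For each $k$ these symbols are
  linearly independent over~$K$. Consequently, $\pi(\eta)$ is nonzero and of
  order $\ge0$ for every nonzero $\eta\in\Lambda$.
\end{lemma}

\begin{proof}
  Rename $\lambda$ as $\nu$ in $L_1w_\mu=0$ and apply $d$ at fixed~$\nu$:
  \[
    (D_y-\nu u_yD_x)\,dw_\mu=\nu w_{\mu,x}D_y\omega.
  \]
  Write $dw_\mu=\sum\theta_k\epsilon^k$. By~\eqref{eq:graded} this equation
  expresses $(N_1+kn_1)\theta_k$ through first derivatives of $\theta_{k-1}$
  and~$\omega$. By induction, $\theta_k=R_k\omega$ with $\ord R_k\le0$. The
  symbols $\sigma_k$ of order $0$ of the $R_k$ satisfy
  \[
    \sum_k\sigma_k\epsilon^k=\frac{\lambda\,\nu w_{\mu,x}}{\lambda-\nu},
  \]
  where the right-hand side is expanded at $\nu=\mu$. For $\mu=\mu_j$ we have
  $\theta_k=dv_{j,k}-(k+1)v_{j,k+1}d\mu_j$, with $v_{j,0}=0$. Thus $K_0=K$, and
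  the linearizations of the nonlocal coordinates of order $0$ have the
  following symbols:
  \begin{itemize}
  \item for $q_i$, a polynomial of degree $i$ in $\lambda^{-1}$;
  \item for $r_i$, a polynomial of degree $i$ in $\lambda$;
  \item for $\mu_j,v_{j,1},v_{j,2},\dots$, polynomials of degrees $1,2,3,\dots$
    in $(\lambda-\mu_j)^{-1}$.
  \end{itemize}
  The derivatives $D_x,D_t,D_y,D_z$ multiply a symbol by $p$, $h$,
  $\lambda u_yp$, and $\lambda(u_zp-h)$, respectively.

  Take a linear relation between the symbols of the coordinates of
  order~$k$. The highest pole at $0$ shows that it contains no derivatives of
  the~$q_i$. The highest pole at $\mu_j$ excludes the derivatives of $\mu_j$
  and~$v_{j,i}$. The derivatives of $r_i$ have degree $k+i$ in $\lambda$, while
  those of $u$ have degree at most~$k$, so the highest power of $\lambda$
  excludes the former. The remaining relation is trivial by~\eqref{eq:indep}.
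\end{proof}

Consider the following Lie algebras of formal vector fields in the variables
$\lambda,s,w$:
\begin{align*}
  \mathfrak v&=\bigl\{a\,\partial_\lambda+b\,\partial_s\bigm|
               a,b\in\R[\lambda,\lambda^{-1},s]\bigr\},\\
  \mathfrak i_0&=\Bigl\{\sum_{k\ge k_0}\lambda^kB_k(w,s)\,\partial_w\Bigm|
                 B_k\in C^\infty(\R^2)\Bigr\},\\
  \mathfrak i_\infty&=\Bigl\{\sum_{k\ge k_0}\lambda^{-k}A_k(w,-s/\lambda)\,
                      \partial_w\Bigm|A_k\in C^\infty(\R^2)\Bigr\},\\
  \mathfrak i_{\mu_j}&=\Bigl\{\sum_{k\ge k_0}w^kF_k(\lambda,s)\,\partial_w
                       \Bigm|F_k\in C^\infty(\R_{>0}\times\R)\Bigr\}.
\end{align*}
Here $k_0\in\mathbb Z$ depends on the element. The algebra $\mathfrak v$ acts
on each $\mathfrak i_\mu$ by commutators. If
$F\partial_w\in\mathfrak i_\mu$, Taylor expansion turns $F(\lambda,s,w_\mu)$
into a Laurent series at~$\mu$.

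\begin{lemma}\label{lem:kernel}
  In $\tau_n$, the Laurent series $f$ at $\mu\in\Sigma$ with $L_1f=L_2f=0$ are
  exactly the series $F(\lambda,s,w_\mu)$ with $F\partial_w\in\mathfrak
  i_\mu$, and $F$ is determined by~$f$.
\end{lemma}

\begin{proof}
  These series are solutions by the chain rule. Conversely, let $c$ be the
  leading coefficient of a solution $f$ with respect to the parameter
  $\lambda$, $\lambda^{-1}$, or $w_\mu$, according as $\mu$ is $0$, $\infty$,
  or~$\mu_j$. This parameter is annihilated by $L_1$ and $L_2$, so
  $N_1c=N_2c=0$.

  If $\mu=0$, then $c_y=c_z=0$. So $c_*=0$, and $dc=0$ by
  Lemma~\ref{lem:basis}. Thus $c=B(x,t)$. In the same way $c=A(y,z)$ for
  $\mu=\infty$.

  Let $\mu=\mu_j$. From $N_1c=N_1\mu=0$ we get
  \[
    N_1\circ c_*=c_x(\mu u_y)_*,\qquad N_1\circ\mu_*=\mu_x(\mu u_y)_*.
  \]
  Hence $c_*-(c_x/\mu_x)\mu_*$ is zero or of negative order, and
  $dc=(c_x/\mu_x)d\mu$ by Lemma~\ref{lem:basis}. So $c$ is a function of
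  $x,y,z,t,\mu$. In terms of its partial derivatives, $N_1c=0$ reads
  $\partial_yc=\mu u_y\partial_xc$, whence $\partial_xc=\partial_yc=0$. Then
  $N_2c=0$ reads $\partial_zc+\mu\,\partial_tc=0$. So $c$ is a function of
  $\mu$ and $t-\mu z$.

  In each case exactly one term of the admissible form has the same leading
  term as~$f$. Subtract it and repeat.
\end{proof}

\textbf{Lie algebra structure.} We can now describe all symmetries
in~$\tau_n$.

\begin{theorem}\label{th:alg}
  For every $n\ge0$ there is an isomorphism of Lie algebras
  \[
    \sym_{\tau_n}(\E)\cong\mathfrak v\ltimes
    \bigl(\mathfrak i_0\oplus\mathfrak i_\infty\oplus
    \mathfrak i_{\mu_1}\oplus\dots\oplus\mathfrak i_{\mu_n}\bigr).
  \]
  It takes $S$ to the element
  $\bigl(a\partial_\lambda+b\partial_s,(F_\mu\partial_w)_{\mu\in\Sigma}\bigr)$
  defined by
  \begin{equation}\label{eq:iso}
    \hat S\lambda=a,\qquad \hat Ss=b,\qquad
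    \hat Sw_\mu=F_\mu(\lambda,s,w_\mu).
  \end{equation}
  The shadow of $S$ is~\eqref{eq:res} with $f_\mu=F_\mu(\lambda,s,w_\mu)$.
\end{theorem}

\begin{proof}
  \emph{Step $1$: the map is defined.} Let $\phi=S(u)$. Since $K_0=K$, the
  shadow $\phi$ is proper, and $\ord\phi_*\le1$ by Theorem~\ref{th:main}. By
  Lemma~\ref{lem:basis}, $\phi$ depends only on coordinates of order at most
  $1$, and
  \[
    -(\alpha p+\beta h)=\sum_g\frac{\partial\phi}{\partial g}\,\sigma(g_*),
  \]
  the sum being over the coordinates of order~$1$. Together with $a=L_2\beta$,
  this defines $X_S$ on the whole domain, with poles
  in~$\Sigma$. Equations~\eqref{eq:gen} hold everywhere by continuity.

  By Lemma~\ref{lem:rigid}(a), $a_x=a_y=0$. As $\mu_{j,x}\ne0$, the function
  $a$ has no pole at~$\mu_j$. So $a=\sum a_k\lambda^k$ is a Laurent polynomial.
  From $a_{k,x}=0$ and Lemma~\ref{lem:basis} we get $da_k=0$, so
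  $a_k=a_k(z,t)$. The equation $L_2a=0$ becomes $a_{k,t}=-a_{k+1,z}$. By
  descending induction, each $a_k$ is polynomial in~$t$. Therefore
  \[
    a(\lambda,z,t)=a(\lambda,0,t-\lambda z)\in\R[\lambda,\lambda^{-1},s].
  \]
  The same argument applies to $b=\beta-za$. Finally, $\hat Sw_\mu$ is
  annihilated by $L_1$ and $L_2$, so Lemma~\ref{lem:kernel}
  gives~$F_\mu$.\smallskip

  \emph{Step $2$: it is a homomorphism.} By the chain rule, $\hat S$ acts on
  expressions $F(\lambda,s,w_\mu)$ as the field
  $a\partial_\lambda+b\partial_s+F_\mu\partial_w$. Now apply
  Theorem~\ref{th:hom}.\smallskip

  \emph{Step $3$: it is injective.} If $a$, $b$, and all $F_\mu$ vanish, then
  $\alpha=-S(w_\mu)/w_{\mu,x}$ at each $\mu\in\Sigma$. So $\alpha$ has no poles,
  even at infinity, and vanishes at $\lambda=0$. Hence $\alpha=0$ and
  $S(w_\mu)=0$ for all~$\mu$. By~\eqref{eq:wave} and the formula
  \begin{equation}\label{eq:Sw}
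    S(w_{\mu_j})=\sum_{k\ge0}
    \bigl(S(v_{j,k})-(k+1)v_{j,k+1}S(\mu_j)\bigr)(\lambda-\mu_j)^k,
  \end{equation}
  the field $S$ annihilates all coordinates of order~$0$. Thus $S=0$.\smallskip

  \emph{Step $4$: it is surjective.} Given $a$, $b$, and the $F_\mu$, let
  $\phi$ and $X$ be as in Proposition~\ref{prop:res}, and put
  \[
    \dot w_\mu=f_\mu-Xw_\mu=(\chi_\mu-\alpha)w_{\mu,x}.
  \]
  These are power series that satisfy \eqref{eq:dot} and~\eqref{eq:norm}. By
  \eqref{eq:wave} and~\eqref{eq:Sw}, the conditions $S(w_\mu)=\dot w_\mu$
  define $S$ on all coordinates of order $0$, with $S(u)=\phi$. The covering
  equation consists of~\eqref{eq:mash} and the equations $L_iw_\mu=0$. Its
  linearization consists of $\ell(\phi)=0$ and~\eqref{eq:dot}, which hold. So
  $S$ extends to a symmetry, and it satisfies~\eqref{eq:iso}.
\end{proof}

\begin{remark}
  Let $n=0$. Up to normalization, the symmetries $\Psi_i^j$, $\Omega_i^j$,
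  $\Upsilon_i(B)$, $\Xi_i(A)$ of~\cite{KV}, taken before the relabelling made
  there, correspond to
  \[
    -s^j\lambda^{-i}\partial_s,\qquad -s^j\lambda^{1-i}\partial_\lambda,\qquad
    \lambda^{-i}B(w,s)\partial_w\in\mathfrak i_0,\qquad
    \lambda^{-i}A(w,-s/\lambda)\partial_w\in\mathfrak i_\infty.
  \]
  For example, at $i=j=0$ formula~\eqref{eq:res} gives the shadows $u_t$,
  $u-zu_z$, $B_xu-B_tz-Bu_x$, and $-Au_y$. So Theorem~\ref{th:alg} contains the
  completeness asserted in~\cite[Theorem~3]{KV}, with one amendment: infinite
  sums of invisible symmetries must be allowed.
\end{remark}

\begin{remark}
  The ideals $\mathfrak i_{\mu_j}$ have no counterpart in~\cite{KV}. For
  $\Theta_k(F)=F(\lambda,s)w^{k+1}\partial_w$ and $V\in\mathfrak v$ one has
  \[
    [\Theta_k(F),\Theta_l(G)]=(l-k)\Theta_{k+l}(FG),\qquad
    [V,\Theta_k(F)]=\Theta_k(V(F)).
  \]
  The symmetry $\Theta_k(F)$ is invisible for $k\ge-1$. For $k\le-2$ and
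  $F\ne0$ its generator has a pole of order $-k-1$ at $\mu_j$, so its shadow is
  nonzero. The shadows in Remark~\ref{rem:new} correspond to $k=-2$.
\end{remark}

\textbf{Action of the recursion operator.} Let $\phi$ be given
by~\eqref{eq:res}, and let $\phi'$ be obtained by multiplying $a$, $b$, and all
$f_\mu$ by~$\lambda$. In the proof of Proposition~\ref{prop:res} we saw that
$[Y_\mu,L_i]=0$. This gives
\[
  M_1\chi_\mu=-\lambda u_{ty}\beta-u_ya,\qquad
  M_2\chi_\mu=-\lambda u_{tz}\beta-u_za.
\]
The right-hand sides are rational and do not depend on~$\mu$. Multiplying by
$\lambda^{-2}d\lambda$ and summing the residues over $\Sigma$, we obtain
\[
  \phi_y=u_y\phi'_x-u_{xy}\phi',\qquad
  \phi_z=u_z\phi'_x-\phi'_t-u_{xz}\phi'.
\]
This is the recursion operator of~\cite{Mor} in the form used
in~\cite{KV}. Thus, on all proper shadows and modulo the image of zero, it acts
as multiplication of the spectral data by~$\lambda$.

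\end{document}
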